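\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\te}{\theta}
\newcommand{\ze}{\zeta}
\newcommand{\Ga}{\Gamma}
\newcommand{\De}{\Delta}
\newcommand{\Om}{\Omega}
\newcommand{\pd}{\partial}
\newcommand{\cS}{{\mathcal S}}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\def\TT{\mathbb{T}}
\def\DD{\mathbb{D}}
\def\MM{{\mathbb{M}^3}}
\renewcommand\SS{\mathbb{S}}
\renewcommand\leq\leqslant
\renewcommand\geq\geqslant
\DeclareMathOperator\Div{div}
\DeclareMathOperator\curl{curl}
\DeclareMathOperator\Real{Re}
\DeclareMathOperator\Imag{Im}

\begin{document}

\title[Knotted structures from twist orbits and plane waves]{Knotted structures in high-energy Beltrami fields from twist orbits and plane waves}
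\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Enciso, Peralta-Salas and Torres de Lizaur proved that any finite family of disjoint closed curves and tubes in the round sphere $\SS^3$, or in a ball of the flat torus $\TT^3$, is diffeomorphic to a structurally stable set of vortex lines and vortex tubes of a curl eigenfield, for every large odd eigenvalue. We give a short proof of this theorem. It does not use the existence theorem for knotted vortex tubes in $\RR^3$, the equidistribution of rational points on the sphere, or asymptotics of orthogonal polynomials.
\end{abstract}
\maketitle

\section{Introduction}

The steady motions of an ideal fluid in a Riemannian 3-manifold are the solutions of
\[
\nabla_u u=-\nabla p\,,\qquad \Div u=0\,.
\]
Among them are the {\em Beltrami fields}, which satisfy $\curl u=\la u$ for a constant $\la\neq0$. The orbits of $\curl u$ are called {\em vortex lines}, and a tube that is invariant under its flow is a {\em vortex tube}. For a Beltrami field these are simply the orbits and the invariant tubes of~$u$.

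Arnold~\cite{Ar65} expected the orbits of Beltrami fields to be topologically complicated. Etnyre and Ghrist~\cite{EG} obtained knotted orbits on the 3-sphere by adapting the metric to the field. In Euclidean space, Enciso and Peralta-Salas realized arbitrary links as vortex lines~\cite{Annals} and, with a much longer argument, as thin vortex tubes~\cite{Acta}. Together with Torres de Lizaur~\cite{EPT}, they then treated the unit sphere $\SS^3$ and the torus $\TT^3=(\RR/2\pi\ZZ)^3$ with their standard metrics. The purpose of this paper is to give a simpler proof of this last result.

Curves, fields and diffeomorphisms will be of class $C^\infty$, and an integer is called large if its absolute value is large. A {\em tube}\/ is the image of an embedding of $\SS^1\times\DD^2$, where $\DD^2$ is the closed disk, and the image of $\SS^1\times\{0\}$ is its {\em core}. Following~\cite{EPT}, a set of vortex lines and tubes of $u$ is {\em structurally stable}\/ if every field that is $C^4$-close enough to~$u$ and preserves some smooth volume form has the same set of closed orbits and invariant tubes, up to an ambient diffeomorphism.

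\begin{theorem}[\cite{EPT}]\label{T.main}
Let $\cS$ be a union of finitely many pairwise disjoint closed curves and tubes in $\SS^3$, or in a contractible subset of~$\TT^3$. If $\la$ is a sufficiently large odd integer, there are a solution $u$ of $\curl u=\la u$ and a diffeomorphism $\Phi$ of the manifold such that $\Phi(\cS)$ is a structurally stable union of vortex lines and vortex tubes of~$u$.
\end{theorem}

We read the hypotheses as they are used in~\cite{EPT}, where $\cS$ is moved into a small ball and identified with tubular neighborhoods of curves. Thus tubes are solid tori rather than knot exteriors, and in $\TT^3$ the set $\cS$ lies in a smoothly embedded ball. Our argument gives stability in the $C^3$ norm, and $\Phi$ is isotopic to the identity.

The proof in~\cite{EPT} starts from the main theorem of~\cite{Acta}, which rests on sharp estimates for boundary value problems in thin tubes. The Euclidean field is then transplanted to a ball of radius $1/\la$. On the sphere this uses shifted Bessel functions, asymptotics of Jacobi polynomials and a computation with Hopf frames. On the torus it uses Duke's equidistribution theorem~\cite{Duke}, which comes from the theory of modular forms. Later work develops this ``inverse localization'' along similar lines~\cite{EPT2,EGP,Charron}, and its applications to knotted tubes still go through~\cite{Acta}; see e.g.~\cite{EPR}.

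We keep the general plan of~\cite{Annals,Acta,EPT}, which is to build a stable local model and approximate it at scale $1/\la$, but replace each of the three difficult steps.
\begin{enumerate}
\item No invariant torus is constructed. We only make each curve an elliptic orbit with nonzero twist, and Moser's theorem provides the tubes. The twist need not be computed, because it is a nonconstant affine function of a free parameter.
\item On the sphere, a single explicit eigenfield converges after rescaling to a plane wave. Its rotations give all the others.
\item On the torus, duality shows that the rational directions need not be equidistributed, or even dense. It is enough that they cannot all be zeros of a sequence of analytic functions with a nonzero limit, and this follows by counting.
\end{enumerate}
Apart from textbook analysis and differential topology, we only quote Moser's twist theorem, Jacobi's four-square formula, Landau's bound for sums of two squares and the standard lower bound for Euler's function.

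Several ideas are borrowed. The possibility of finding tubes around an elliptic orbit is mentioned in~\cite[Section~2]{Acta}, where the necessary analysis is described as nontrivial and is not carried out. The Cauchy--Kovalevskaya theorem is combined with Runge approximation in~\cite{Annals,BFP}, and the operator $\curl\curl+\curl$ is used as in~\cite{EPT}. The expansion in Section~\ref{S.local} is a low-order case of the near-axis expansion of plasma physics~\cite{Mercier,DM}, and producing twist by changing a 3-jet is a familiar device in conservative dynamics~\cite{Robinson}. Lemma~\ref{L.Runge} is a case of the theorems of Lax and Malgrange~\cite{Lax,Malgrange}. The eigenfields on the sphere are the classical highest weight vectors.

In Section~\ref{S.main} we deduce Theorem~\ref{T.main} from a local existence result (Theorem~\ref{T.local}) and an approximation result (Theorem~\ref{T.approx}). The former is proved in Section~\ref{S.local} and the latter in Sections~\ref{S.sphere} and~\ref{S.torus}. Section~\ref{S.final} collects a few remarks.

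\section{Proof of the main theorem}\label{S.main}

Let $\MM$ be $\SS^3$ or $\TT^3$. A reflection of $\MM$ changes the sign of $\curl$, so the theorem for $(\cS,-\la)$ follows from the theorem for the mirror image of $\cS$ and~$\la$. We therefore assume that $\la>0$.

We first recall some standard dynamics. Suppose that the Poincar\'e map of a closed orbit has multipliers $\mu,\bar\mu$ with
\begin{equation}\label{nonres}
|\mu|=1\,,\qquad \mu^k\neq1\quad\text{for } 1\leq k\leq4\,.
\end{equation}
In a suitable complex coordinate on the section, the map is
\[
\Pi(\ze)=\mu\ze+\sum_{2\leq j+k\leq3}g_{jk}\,\ze^j\bar\ze^k+O(|\ze|^4)\,.
\]
By~\eqref{nonres}, a quadratic change of variables removes the quadratic terms, and a cubic one then removes all cubic terms except $\ze^2\bar\ze$. This yields the Birkhoff normal form $\ze\mapsto\mu\ze(1+b|\ze|^2)+O(|\ze|^4)$, with
\begin{equation}\label{birk}
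b=g_{21}/\mu+G(\mu,g_{20},g_{11},g_{02})
\end{equation}
for a universal continuous function~$G$. We call the orbit a {\em twist orbit}\/ if \eqref{nonres} holds and $b\neq0$; this does not depend on the section or the coordinate. Moser's twist theorem states that if, in addition, $\Pi$ preserves a smooth area form, then there are arbitrarily small invariant closed disks with smooth boundary that contain the fixed point in their interior. See~\cite{Moser} and~\cite[\S\S32--34]{SM}, and~\cite{Bost} for the $C^\infty$ version.

\begin{lemma}\label{L.twist}
Let $\Ga$ be a finite link of twist orbits of a field $X$, and let $X'$ be a field that preserves some smooth volume form. If $X'$ is $C^3$-close enough to $X$ on a given neighborhood of~$\Ga$, then it has a link of twist orbits isotopic to $\Ga$ within this neighborhood. Each of these orbits is the core of arbitrarily thin invariant tubes of~$X'$.
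\end{lemma}

\begin{proof}
Since $\mu\neq1$, each orbit persists by the implicit function theorem, and the 3-jet of the Poincar\'e map at the fixed point changes little. The Poincar\'e map $\Pi'$ of $X'$ preserves the flux area form, so its nonreal multipliers have modulus one. Hence \eqref{nonres} and the condition $b\neq0$ persist.

The orbits through a small invariant disk $D$ given by Moser's theorem fill an embedded mapping torus of $\Pi'|_D$. An orientation-preserving diffeomorphism of a disk that fixes an interior point is isotopic to the identity through such maps~\cite{Smale}. So this mapping torus is a tube whose core is the closed orbit.
\end{proof}

The local model is provided by the following result.

\begin{theorem}\label{T.local}
Every closed real-analytic embedded curve in $\RR^3$ is a twist orbit of a field $v$ that satisfies $\curl v=v$ in a neighborhood of the curve.
\end{theorem}

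To transplant it, embed the open unit ball $B\subset\RR^3$ in $\MM$ by
\[
\iota(x):=x \bmod 2\pi\quad\text{or}\quad \iota(x):=\big(\sqrt{1-|x|^2}+ix_3,\;x_1+ix_2\big)\in\SS^3\subset\CC^2\,,
\]
orient $\MM$ so that $\iota$ preserves orientation, and put $\iota_\la(x):=\iota(x/\la)$. We write $\iota_\la^*u$ for the pullback of a vector field~$u$.

\begin{theorem}\label{T.approx}
Let $K\subset\RR^3$ be a compact set with connected complement, and let $U$ be an open set whose closure lies in the interior of~$K$. Suppose that $\curl v=v$ in a neighborhood of~$K$. Given $\ep>0$ and an integer $m\geq0$, for every large odd~$\la$ there is a field $u$ on $\MM$ with $\curl u=\la u$ and
\[
\|\iota_\la^*u-v\|_{C^m(U)}<\ep\,.
\]
\end{theorem}

We can now prove Theorem~\ref{T.main}. Let $\Ga_\cS$ be the link formed by the curves of $\cS$ and the cores of its tubes. It lies in a ball, so it is isotopic to $\iota(\Ga)$ for some link $\Ga\subset B$. Approximating by trigonometric polynomials, we can take $\Ga$ analytic. Theorem~\ref{T.local}, applied to each component, gives a solution of $\curl v=v$ near $\Ga$ for which $\Ga$ consists of twist orbits.

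Apply Theorem~\ref{T.approx} with $m=3$ and $\ep$ small, taking for $U$ and $K$ thin tubular neighborhoods of~$\Ga$. The resulting field $u$ is divergence-free, so $\iota_\la^*u$ preserves a volume form. By Lemma~\ref{L.twist}, $u$ has a link of twist orbits isotopic to $\iota_\la(\Ga)$, and hence to~$\Ga_\cS$.

Now let $X$ be $u$ itself or any volume-preserving field that is $C^3$-close enough to~$u$. By Lemma~\ref{L.twist} again, $X$ has a link of closed orbits isotopic to $\Ga_\cS$, and these orbits are the cores of pairwise disjoint invariant tubes. The isotopy extension theorem gives a diffeomorphism that carries $\Ga_\cS$ onto this link. By the uniqueness of closed tubular neighborhoods up to ambient isotopy, we can arrange that it also carries each tube of $\cS$ onto the corresponding invariant tube (see~\cite[Chapters 4 and~8]{Hirsch} for both facts). The case $X=u$ gives $\Phi$, and the general case is the structural stability. \qed

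\medskip

In the remaining proofs, Beltrami fields are obtained from solutions of the Helmholtz equation. If a vector field $w$ satisfies $\De w+w=0$, set
\begin{equation}\label{P}
Pw:=\curl\curl w+\curl w=w+\curl w+\nabla\Div w\,.
\end{equation}
Taking the curl of the last expression shows that $\curl Pw=Pw$. Conversely, if $\curl v=v$, then $\Div v=0$, $\De v+v=0$ and $Pv=2v$.

\section{Proof of Theorem~\ref{T.local}}\label{S.local}

Parametrize the curve by arc length, $\ga:\RR/L\ZZ\to\RR^3$, and let $T:=\ga'$. Projecting a constant vector that is nowhere tangent to $\ga$, we complete $T$ to an analytic, periodic, positively oriented orthonormal frame $(T,N_1,N_2)$. Let $\tau:=N_1'\cdot N_2$. Rotating $(N_1,N_2)$ by an angle $\psi(s)$ adds $\psi'$ to~$\tau$, and $\psi(L)-\psi(0)$ can be any multiple of~$2\pi$. We may thus assume that $\tau$ is constant and that
\[
\nu:=\tfrac12-\tau\neq0\,.
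\]

Near $\ga$ we use the coordinates $x=\ga(s)+y_1N_1(s)+y_2N_2(s)$, with $z:=y_1+iy_2$ and $\pd_j:=\pd/\pd y_j$. The symbol $O(|z|^n)$ stands for an analytic function or field that vanishes to order $n$ on~$\ga$. Since $\pd_sx=hT+\tau(y_1N_2-y_2N_1)$ with $h=1+O(|z|)$, we have
\[
\nabla=N_1\pd_1+N_2\pd_2+TD\,,\qquad D:=h^{-1}(\pd_s+\tau y_2\pd_1-\tau y_1\pd_2)\,.
\]
The operator $D$ does not lower the order of vanishing on~$\ga$. Therefore
\begin{equation}\label{lap}
(\De+1)f=(\pd_1^2+\pd_2^2)f+O(|z|^{n-1})\qquad\text{if } f=O(|z|^n)\,.
\end{equation}
For a field $V$, write $V^\perp:=V\cdot N_1+i\,V\cdot N_2$. If $V=T$ on $\ga$, the nearby orbits of $V$ are the solutions of
\begin{equation}\label{ode}
\frac{dz}{ds}=\frac{h\,V^\perp}{V\cdot T}-i\tau z\,.
\end{equation}
In this section, a {\em local Beltrami field}\/ is an analytic solution of $\curl V=V$ near~$\ga$.

\subsubsection*{Step 1: Local Beltrami fields with a prescribed leading term}

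\begin{lemma}\label{L.CK}
Let $f$ be an analytic field near $\ga$ whose Cartesian components are, for each $s$, homogeneous harmonic polynomials in $(y_1,y_2)$ of degree $n\geq1$. Then there is a solution of $\De w+w=0$ near $\ga$ with $w=f+O(|z|^{n+1})$.
\end{lemma}

\begin{proof}
By the Cauchy--Kovalevskaya theorem, there is an analytic solution $w$ near $\ga$ with the same Cauchy data as $f$ on the strip $\{y_2=0\}$; the local solutions glue by uniqueness. Then $w-f$ is divisible by $y_2^2$, and $(\De+1)(w-f)=O(|z|^{n-1})$ by~\eqref{lap}. Suppose that the lowest nonzero homogeneous term of $w-f$ in $(y_1,y_2)$ has degree at most~$n$. By~\eqref{lap} it is harmonic in $(y_1,y_2)$. But a harmonic polynomial divisible by $y_2^2$ is zero, a contradiction.
\end{proof}

\begin{lemma}\label{L.jets}
For each $n\geq0$ and each analytic function $c:\RR/L\ZZ\to\CC$, there is a local Beltrami field $W_{n,c}$ with
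\[
W_{n,c}^\perp=c(s)\,\bar z^n+O(|z|^{n+1})\,,\qquad W_{n,c}\cdot T=O(|z|^{n+1})\,.
\]
There is also a local Beltrami field that equals $T$ on~$\ga$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{L.CK} to
\[
f:=\frac{\Real(\bar c\,z^{n+2})}{(n+1)(n+2)}\,N_1\,.
\]
Then $w$ and $\curl w$ are $O(|z|^{n+1})$, while
\[
\Div w=\frac{\Real(\bar c\,z^{n+1})}{n+1}+O(|z|^{n+2})\,.
\]
As $(\pd_1+i\pd_2)\Real(\bar c\,z^{n+1})=(n+1)c\,\bar z^n$, formula~\eqref{P} shows that we can take $W_{n,c}:=Pw$.

Next apply Lemma~\ref{L.CK} to $f:=y_1N_2$. On $\ga$ we now have $w=0$, $\curl w=N_1\times N_2=T$ and $\Div w=0$. The last identity implies that $T\cdot\nabla\Div w=0$ on~$\ga$, so $Pw\cdot T=1$ there. Subtracting a suitable $W_{0,c}$ from $Pw$ removes its normal part on~$\ga$.
\end{proof}

\subsubsection*{Step 2: Making the orbit elliptic}

Let $V$ be a local Beltrami field with $V=T$ on $\ga$, and expand
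\[
V^\perp=p(s)\,z+q(s)\,\bar z+O(|z|^2)\,.
\]
On $\ga$ we have $\Div V=2\Real p+T\cdot T'=2\Real p$ and $T\cdot\curl V=2\Imag p$. These quantities equal $0$ and~$1$, so $p=i/2$. On the other hand, adding a field $W_{1,c}$ turns $q$ into any analytic function we like. We choose the constant $q:=-i\nu\tanh2r$, with $r>0$, so that~\eqref{ode} reads
\[
\frac{dz}{ds}=i\nu\,(z-\bar z\tanh2r)+O(|z|^2)\,.
\]
Put $\al:=\cosh r$, $\be:=\sinh r$ and $\Om:=\nu/\cosh2r$. The substitution $z=\al\ze+\be\bar\ze$, whose inverse is $\ze=\al z-\be\bar z$, gives
\begin{equation}\label{ode2}
\frac{d\ze}{ds}=i\Om\ze+O(|\ze|^2)\,.
\end{equation}
Hence $\ga$ has the multiplier $\mu=e^{i\Om L}$. Since $\nu\neq0$, we can fix $r>0$ so that \eqref{nonres} holds.

\subsubsection*{Step 3: Creating twist}

For real $t$, consider the local Beltrami field
\[
v_t:=V+t\,W_{3,i}\,.
\]
The new term adds $it\bar z^3+O(|z|^4)$ to the right-hand side of~\eqref{ode}. It therefore adds $t\,Q(\ze)+O(|\ze|^4)$ to that of~\eqref{ode2}, where
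\[
Q(\ze):=i\al\,(\al\bar\ze+\be\ze)^3+i\be\,(\al\ze+\be\bar\ze)^3\,.
\]
The coefficient of $\ze^2\bar\ze$ in $Q$ is $6i\al^2\be^2$. By variation of constants, the Poincar\'e map of $v_t$ on the section $\{s=0\}$ is
\[
\Pi_t(\ze)=\Pi_0(\ze)+t\mu\int_0^Le^{-i\Om s}\,Q(e^{i\Om s}\ze)\,ds+O(|\ze|^4)\,.
\]
Its linear and quadratic terms do not depend on $t$, and $g_{21}$ changes by $6i\al^2\be^2L\mu t$. In view of~\eqref{birk},
\[
b(t)=b(0)+6i\al^2\be^2L\,t\,.
\]
As $\al\be\neq0$, the curve $\ga$ is a twist orbit of $v_t$ for all $t$ with at most one exception. \qed

\section{Proof of Theorem~\ref{T.approx} in the sphere}\label{S.sphere}

\subsubsection*{Step 1: Approximation by plane waves}

This step will be used on the torus too. We denote by $\SS^2$ the unit sphere of~$\RR^3$.

\begin{lemma}\label{L.Runge}
Let $K\subset\RR^3$ be compact with connected complement, and let $\rho$ be a complex measure on $K$ with $\int e^{i\xi\cdot x}\,d\rho(x)=0$ for all $\xi\in\SS^2$. Then $\int w\,d\rho=0$ for every solution of $\De w+w=0$ in a neighborhood of~$K$.
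\end{lemma}

\begin{proof}
Let $E(x):=-e^{i|x|}/(4\pi|x|)$ and $g:=E*\rho$, so that $(\De+1)g=\rho$. For large $|y|$, the expansion of $x\mapsto E(y-x)$ in the spherical waves
\[
j_l(|x|)\,Y_{lk}\Big(\frac x{|x|}\Big)=\frac1{4\pi i^l}\int_{\SS^2}Y_{lk}(\xi)\,e^{i\xi\cdot x}\,d\sigma(\xi)
\]
converges uniformly on~$K$ (see~\cite[Chapter~2]{CK}). These waves are annihilated by~$\rho$, so $g(y)=0$. Since $g$ is analytic on the connected set $\RR^3\setminus K$, it is supported in~$K$. If $\chi$ is a cutoff supported in the domain of $w$ and equal to 1 near $K$, then $\int w\,d\rho=\langle g,(\De+1)(\chi w)\rangle=0$.
\end{proof}

By the Hahn--Banach theorem, $v$ is thus a uniform limit on $K$ of finite sums $w=\sum a_\xi\,e^{i\xi\cdot x}$ with $\xi\in\SS^2$ and $a_\xi\in\CC^3$. For any such sum, the identity $Pv=2v$ and interior estimates for the Helmholtz equation give
\begin{equation}\label{proj}
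\big\|\tfrac12Pw-v\big\|_{C^m(U)}\leq C\|w-v\|_{C^{m+2}(U)}\leq C'\|w-v\|_{C^0(K)}\,.
\end{equation}
Moreover, $\frac12Pw=\sum c_\xi\,e^{i\xi\cdot x}$, with the same frequencies as $w$ and with $i\xi\times c_\xi=c_\xi$. For $\xi=(0,0,1)$, this equation says that $c_\xi$ is proportional to $(1,i,0)$. So each term of $\frac12Pw$ is a complex multiple of a rotation of the plane wave
\[
v_0(x):=e^{ix_3}\,(1,i,0)\,.
\]

\subsubsection*{Step 2: Plane waves are limits of eigenfields}

On $\SS^3\subset\CC^2$, consider the complex 1-forms
\[
\eta:=z_1\,dz_2-z_2\,dz_1\,,\qquad \eta_\la:=z_1^{\la-2}\,\eta\qquad(\la=2,3,\dots)\,.
\]
We claim that $\star(dz_1\wedge dz_2)=\eta$. Both sides are invariant under $\mathrm{SU}(2)$, which acts transitively, so it suffices to check this at $\iota(0)=(1,0)$. There $dz_1=i\,dx_3$ and $\eta=dz_2=dx_1+i\,dx_2$, and indeed
\[
\star(dz_1\wedge dz_2)=\star(dx_2\wedge dx_3+i\,dx_3\wedge dx_1)=dx_1+i\,dx_2\,.
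\]
Since $d\eta_\la=\la z_1^{\la-2}\,dz_1\wedge dz_2$, it follows that $\star d\eta_\la=\la\eta_\la$. In other words, the field $u_\la$ dual to $\la^{-1}\eta_\la$ satisfies $\curl u_\la=\la u_\la$.

At the point $\iota_\la(x)$ we have $z_1=1+ix_3/\la+O(\la^{-2})$ and $z_2=(x_1+ix_2)/\la$. Hence, as $\la\to\infty$,
\[
\la\,\iota_\la^*\eta_\la\to e^{ix_3}(dx_1+i\,dx_2)\,,\qquad \la^2\,\iota_\la^*g_{\SS^3}\to g_{\RR^3}\,.
\]
The coefficients are holomorphic in $x$ and converge uniformly on bounded subsets of~$\CC^3$, so their derivatives converge too. We conclude that $\iota_\la^*u_\la\to v_0$ in $C^m(U)$.

Under $\iota_\la$, a rotation of $\RR^3$ corresponds to the rotation of $\SS^3$ that acts in the same way on $(\Real z_2,\Imag z_2,\Imag z_1)$. Therefore every rotation of $v_0$ is also a limit of rescaled eigenfields with eigenvalue~$\la$, and so is the finite sum $\frac12Pw$. Choosing $w$ so that the right-hand side of~\eqref{proj} is less than $\ep/2$ and taking real parts, we obtain the theorem for all large integers~$\la$. \qed

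\section{Proof of Theorem~\ref{T.approx} in the torus}\label{S.torus}

On the torus, the available directions are
\[
E_\la:=\{\xi\in\SS^2:\la\xi\in\ZZ^3\}\,.
\]
The next lemma takes the place of Duke's theorem.

\begin{lemma}\label{L.count}
Let $\la_j\to\infty$ be odd integers, and let $F_j$ be entire functions on $\CC^3$ that converge locally uniformly to~$F$. If $F_j$ vanishes on $E_{\la_j}$ for every~$j$, then $F$ vanishes on~$\SS^2$.
\end{lemma}

\begin{proof}
We exhibit many points of $E_\la$ that lie on few parallel circles. The Hopf map $H(q_1,q_2):=(2q_1\bar q_2,|q_1|^2-|q_2|^2)$, from $\CC^2$ to $\CC\times\RR=\RR^3$, satisfies
\begin{equation}\label{hopf}
|H(q)|=|q|^2\,,\qquad H(p)\cdot H(q)=2|p_1\bar q_1+p_2\bar q_2|^2-|p|^2|q|^2\,.
\end{equation}
For odd $\la$, let $A_\la\subset E_\la$ be the set of points $H(q)/\la$, where $q$ is a pair of coprime Gaussian integers with $|q|^2=\la$.

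By Jacobi's formula~\cite[Theorem 386]{HW}, for odd $n$ there are $8\sum_{d\mid n}d$ pairs $q\in\ZZ[i]^2$ with $|q|^2=n$. A prime $\ell\equiv1\pmod4$ has two Gaussian prime factors of norm~$\ell$, and a prime $\ell\equiv3\pmod4$ is a Gaussian prime of norm~$\ell^2$. Inclusion--exclusion over the Gaussian primes then shows that the number of coprime pairs with $|q|^2=\la$ is
\[
8\la\prod_{\ell\mid\la,\ \ell\equiv1\,(4)}\Big(1-\frac1\ell\Big)\prod_{\ell\mid\la,\ \ell\equiv3\,(4)}\Big(1+\frac1\ell\Big)\geq8\varphi(\la)\,,
\]
where $\varphi$ is Euler's function. Two coprime pairs with the same image under $H$ differ by a scalar of modulus one, which is a Gaussian integer by B\'ezout's identity. So $H$ is four-to-one on these pairs and, by~\cite[Theorem 328]{HW}, for large~$\la$ we have
\begin{equation}\label{many}
\#A_\la\geq2\varphi(\la)\geq\frac{c\,\la}{\log\log\la}\,.
\end{equation}

Call $a\in\SS^2$ {\em admissible}\/ if $a=H(p)/|p|^2$ for some nonzero $p\in\ZZ[i]^2$. Admissible vectors are dense, because $H$ maps $\SS^3$ onto~$\SS^2$. By~\eqref{hopf}, for $\xi=H(q)/\la\in A_\la$ the height $a\cdot\xi$ is determined by the integer $|p_1\bar q_1+p_2\bar q_2|^2\leq|p|^2\la$, which is a sum of two squares. Landau~\cite{Landau} proved that there are $O(N/\sqrt{\log N})$ such integers up to~$N$. Hence
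\begin{equation}\label{few}
\#\{a\cdot\xi:\xi\in A_\la\}\leq\frac{C_a\,\la}{\sqrt{\log\la}}\,.
\end{equation}

Suppose now that $F$ does not vanish identically on $\SS^2$, and fix $\xi_0\in\SS^2$. Choose $\xi_1\in\SS^2\setminus\{\xi_0\}$ with $F(\xi_1)\neq0$. If $a\in\SS^2$ is orthogonal to $\xi_1-\xi_0$, the circle through $\xi_0$ with axis $a$ has positive radius and is not contained in the zero set of~$F$. Both properties are open in~$a$, so they hold for some admissible~$a$. Complete this vector to an orthonormal basis $(a,e,e')$ and set
\[
\xi(t,\te):=ta+\sqrt{1-t^2}\,(e\cos\te+e'\sin\te)\,,\qquad t_0:=a\cdot\xi_0\in(-1,1)\,.
\]
The entire function $\te\mapsto F(\xi(t_0,\te))$ is not identically zero. Take a disk in $\CC$ that contains $[0,2\pi]$ and has no zeros of this function on its boundary, and let $d$ be the number of zeros inside. By Rouch\'e's theorem there is $\de>0$ such that $F_j(\xi(t,\cdot))$ has $d$ zeros in this disk whenever $|t-t_0|<\de$ and $j$ is large.

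Thus each circle $\{a\cdot\xi=t\}$ with $|t-t_0|<\de$ contains at most $d$ points of $A_{\la_j}$. By~\eqref{few}, the neighborhood $\{|a\cdot\xi-t_0|<\de\}$ of $\xi_0$ contains $O(\la_j/\sqrt{\log\la_j})$ points of~$A_{\la_j}$. Finitely many such neighborhoods cover $\SS^2$, and this contradicts~\eqref{many}.
\end{proof}

Let $f$ be a Cartesian component of~$v$. We claim that its distance in $C^0(K)$ to the span of $\{e^{i\xi\cdot x}:\xi\in E_\la\}$ tends to zero as $\la\to\infty$ through odd values. Otherwise the Hahn--Banach theorem gives $\de>0$, odd integers $\la_j\to\infty$ and measures $\rho_j$ on $K$ of total variation one such that
\[
\Big|\int f\,d\rho_j\Big|\geq\de\,,\qquad F_j(\xi):=\int e^{i\xi\cdot x}\,d\rho_j(x)=0\quad\text{for }\xi\in E_{\la_j}\,.
\]
Along a subsequence, $\rho_j$ has a weak-$*$ limit $\rho$, and $|\int f\,d\rho|\geq\de$. The entire functions $F_j$ are locally uniformly bounded, so they converge locally uniformly to $F(\xi):=\int e^{i\xi\cdot x}\,d\rho(x)$. Lemma~\ref{L.count} shows that $F=0$ on $\SS^2$, and then Lemma~\ref{L.Runge} gives $\int f\,d\rho=0$. This contradiction proves the claim.

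By the claim and~\eqref{proj}, for every large odd $\la$ there is a sum $w$ with frequencies in $E_\la$ such that $\tilde v:=\frac12\Real Pw$ satisfies $\|\tilde v-v\|_{C^m(U)}<\ep$. The field $u(x):=\la^{-1}\tilde v(\la x)$ is $2\pi$-periodic, solves $\curl u=\la u$, and has $\iota_\la^*u=\tilde v$. \qed

\section{Concluding remarks}\label{S.final}

\subsubsection*{Other eigenvalues}
Section~\ref{S.sphere} makes no use of parity, so on the sphere the theorem holds for all large integers, as was observed in~\cite{EPT}. On the torus it holds for every integer $\la$ whose odd part $\la'$ is large, since $E_{\la'}\subset E_\la$.

\subsubsection*{Vortex lines alone are more stable}
If $\cS$ contains no tubes, Lemma~\ref{L.twist} is needed only for the persistence of the orbits. This follows from $\mu\neq1$, so it holds under all $C^1$-small perturbations, whether or not they preserve volume.

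\subsubsection*{The Euclidean case}
Theorem~\ref{T.local}, Lemma~\ref{L.twist} and Step~1 of Section~\ref{S.sphere} show that any finite family of disjoint curves and tubes in $\RR^3$ is realized, up to a diffeomorphism, by a Beltrami field that is a finite sum of plane waves. The theorem of~\cite{Acta} says more: it realizes given thin tubes up to a $C^m$-small diffeomorphism, by a field that decays at infinity. We have not reproved that statement, and Theorem~\ref{T.main} does not require it.

\end{document}
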